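\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\km}{K_4^-}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Pseudorandom $\km$-free triple systems in one pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\km$ be the triple system formed by three triples on four vertices. Mubayi and Spanier used the nibble method to construct $\km$-free triple systems on $N$ vertices in which every link has density of order $\sqrt{\log N/N}$ and has nearly the expected number of edges between any two disjoint sets of size $C\sqrt{N\log N}$. Their theorem determines the order of the Ramsey number of $\km$ versus a star.

We give a short, self-contained proof of the full theorem. The construction visits each triple once and uses a reweighting rule in the style of Martinsson. The analysis consists of one moment estimate and one martingale inequality.
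\end{abstract}

\section{Introduction}

A $3$-graph is a family of triples, called edges, from a finite vertex set. For $3$-graphs $F$ and $G$, let $r(F,G)$ be the least $N$ such that every $3$-graph on $N$ vertices contains $F$ or has $G$ in its complement. The link of a vertex $x$ is the graph of pairs that form an edge with $x$. The star $S_n$ consists of all triples through one vertex of an $n$-set, and $\km=S_4$. Thus a $3$-graph is $\km$-free exactly when all its links are triangle-free.

For graphs, the upper bound of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and the lower bound of Kim~\cite{Kim} show that $r(3,n)=\Theta(n^2/\log n)$. Applied to a single link, the upper bound gives $r(\km,S_n)=O(n^2/\log n)$. Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV} conjectured that this is tight, and Mubayi and Spanier~\cite{MS} proved their conjecture.

\begin{theorem}[\cite{MS}]\label{ramsey}
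$r(\km,S_n)=\Omega(n^2/\log n)$.
\end{theorem}

Their main theorem is considerably more precise. For a $3$-graph $H$, disjoint vertex sets $A,B$ and a vertex $x\notin A\cup B$, write $e_{H,x}(A,B)$ for the number of pairs $(a,b)\in A\times B$ with $xab\in H$. We reprove the theorem in full, with explicit values for its two absolute constants.

\begin{theorem}[\bf Main result]\label{main}
Put $\beta_0=1/100$ and $D_0=400$. Let $\delta\in(0,1]$, $\beta\in(0,\beta_0)$ and $C>D_0/(\delta^2\sqrt\beta)$, let $N$ be sufficiently large in terms of $\delta,\beta,C$, and set
\[
n:=C\sqrt{N\log N}\qquad\text{and}\qquad\rho:=\sqrt{\frac{\beta\log N}{3N}}.
\]
Then some $\km$-free $3$-graph $H$ on $N$ vertices satisfies
\[
e_{H,x}(A,B)=(1\pm\delta)\rho n^2
\]
for all disjoint $n$-sets $A,B$ and all vertices $x\notin A\cup B$.
\end{theorem}

Here $n$ may be rounded to an integer in either direction. When $\delta=1/2$ the complement of $H$ has no $S_{2n+1}$, so Theorem~\ref{ramsey} follows.

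To our knowledge, the only earlier proof of Theorem~\ref{main} is the one in~\cite{MS}. It extends the nibble of Kim and of Guo and Warnke~\cite{GW}, and tracks six families of events along the solution of a differential equation. For Theorem~\ref{ramsey} there is a second route. Hefty, Horn, King and Pfender~\cite{HHKP} improved the lower bound on $r(3,n)$ by overlaying two random blow-ups, and they applied the same idea to hypergraph stars. Together with Harris, they later gave a short version for graphs~\cite{HHHKP}. Those arguments exclude large independent sets, but they do not supply the edge counts between arbitrary disjoint sets that Theorem~\ref{main} requires.

Our construction gives every triple the weight $\rho$, visits the triples in an arbitrary order, and picks each with probability equal to its current weight. When a triple is picked, the later triples that it rules out get weight zero. When it is not picked, their weights rise by the factor that makes each weight a martingale. Up to normalization, this is the rule that Martinsson~\cite{Mar} used to sample independent sets in triangle-free graphs; see also Martinsson and Steiner~\cite{MarS}. Martingale weights appear earlier in the work of Johansson~\cite{Joh}, and Blikstad, Svensson, Vintan and Wajc~\cite{BSVW} analyzed a similar rule for online matchings with Freedman's inequality. Related procedures for independent sets in hypergraphs are studied in~\cite{DLMVY,YZ}. Basu, Dhawan and Methuku~\cite{BDM} bound joint selection probabilities in such a procedure by a product supermartingale, and our Lemma~\ref{moment} is an estimate of the same kind. The inclusion--exclusion argument in Section~\ref{large} is standard in this subject~\cite{Kim,GW,MS,HHKP}.

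What we add is the application of this rule to the triples of $[N]$, with conflicts that are created as edges are picked, and an analysis strong enough for a union bound over all $x,A,B$. Since expectations are preserved exactly, there is no trajectory to compute, and no edge is ever deleted. We maintain only two crude upper bounds, both of which follow from Lemma~\ref{moment}. The count $e_{H,x}(A,B)$ is then the final value of a martingale that starts at $\rho n^2$. No result from the papers above is assumed.

\section{Reweighting Algorithm}

Fix $\delta,\beta,C$ as in Theorem~\ref{main}. Logarithms are natural, and all inequalities are asserted for large $N$. Set
\[
k:=\lceil\log^2N\rceil,\qquad L:=\frac{\log N}{18},\qquad \eta:=N^{-3/7}.
\]
The vertex set is $[N]$. For a pair $P$ and a vertex $z\notin P$ we write $Pz$ for the triple $P\cup\{z\}$, and for a $3$-graph $F$ we put $N_F(P):=\{z\notin P: Pz\in F\}$.

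Two triples $e,f$ \emph{conflict in $F$} if there is $g\in F$ such that $e,f,g$ are the three edges of a $\km$. This relation is symmetric, and it persists when edges are added to $F$. The triples that conflict with $e$ in $F$ are exactly those of the form
\begin{equation}\label{conflict}
Pz,\quad\text{where $P,Q$ are distinct pairs contained in $e$ and }z\in N_F(Q)\setminus e.
\end{equation}

A \emph{state} $(F,w)$ consists of a $3$-graph $F$ and a nonnegative weight $w(e)$ for every triple $e\in\binom{[N]}3$. We write $w(T)$ for the total weight of a set $T$ of triples. The state is \emph{good} if
\begin{itemize}
\item[(G1)] $|N_F(P)\cap N_F(Q)|\le 2k$ for all distinct pairs $P,Q$, and
\item[(G2)] for every triple $e$, the triples that conflict with $e$ in $F$ have total weight at most $L$.
\end{itemize}

List the triples as $f_1,\dots,f_m$ in any order. Start from the good state with $H_0=\emptyset$ and $w_0\equiv\rho$. For $i=1,\dots,m$, call step $i$ \emph{active} if $(H_{i-1},w_{i-1})$ is good, and \emph{idle} otherwise. At an active step, let
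\[
p_i:=w_{i-1}(f_i),\qquad R_i:=\{f_j: j>i\text{ and $f_j$ conflicts with $f_i$ in }H_{i-1}\}.
\]
At an idle step, let $p_i:=0$ and $R_i:=\emptyset$. In both cases, given the past, let $\xi_i=1$ with probability $p_i$ and $\xi_i=0$ otherwise. Then put $H_i:=\{f_j: j\le i,\ \xi_j=1\}$ and
\begin{equation}\label{update}
w_i(e):=\begin{cases}\dfrac{1-\xi_i}{1-p_i}\,w_{i-1}(e)&\text{if }e\in R_i,\\[2ex] w_{i-1}(e)&\text{otherwise.}\end{cases}
\end{equation}
Lemma~\ref{estimates} shows that $p_i\le\eta$, so every step is well defined. The output is $H:=H_m$.

The $3$-graph $H$ is always $\km$-free. Indeed, suppose that $f_h,f_i,f_j$ form a $\km$, where $h<i<j$ and $f_h,f_i\in H$. Then $f_j\in R_i$ and $\xi_i=1$, so $f_j$ has weight zero from step $i$ onward and is not picked.

We record two more consequences of the definition. First, an idle step changes nothing. Hence all steps before an active step are active, and if the final state is good then every step is active. Second, the weight of a triple is frozen once its turn arrives:
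\begin{equation}\label{frozen}
w_t(f_i)=p_i\qquad\text{whenever step $i$ is active and }t\ge i-1.
\end{equation}
These frozen weights are counted in (G2).

\section{Technical Estimates}

The following bounds hold in every run of the algorithm, whether or not the final state is good.

\begin{lemma}\label{estimates}
Let $e,e'$ be distinct triples. Then
\begin{itemize}
\item[(a)] $w_i(e)\le\eta$ for all $i$,
\item[(b)] $\sum_{i:\,e\in R_i}p_i\le L$,
\item[(c)] at most $9k$ of the sets $R_i$ contain both $e$ and $e'$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a), and (b) for the sum over the first $i$ steps, by induction on $i$ for all $e$ together. Both are clear for $i=0$, and idle steps affect neither. Let step $i$ be active. By induction, $p_j\le\eta$ for all $j\le i$. If $j\le i$ and $e\in R_j$, then $f_j$ conflicts with $e$ in $H_{i-1}$, and $w_{i-1}(f_j)=p_j$ by (\ref{frozen}). So these $p_j$ sum to at most $L$, by (G2) for the state $(H_{i-1},w_{i-1})$. Since $(1-p)^{-1}\le\exp(6p/5)$ for $0\le p\le\eta$, the rule (\ref{update}) gives
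\[
w_i(e)\le\rho\exp(6L/5)=\rho N^{1/15}=N^{-13/30+o(1)}\le\eta.
\]

For (c), let $t$ be the last active step and $F:=H_{t-1}$, so that $F$ satisfies (G1). If $e,e'\in R_i$, then $f_i$ conflicts with both $e$ and $e'$ in $F$. At most $\binom63=20$ such triples $f_i$ lie inside $e\cup e'$. By (\ref{conflict}), any other has the form $Pz$, where $z\notin e\cup e'$, the pair $P$ equals $e\cap e'$, and $z\in N_F(Q)\cap N_F(Q')$ for some pairs $Q\subset e$ and $Q'\subset e'$ other than $P$. There are four choices of $(Q,Q')$, and each has $Q\ne Q'$. By (G1) the total is at most $20+8k\le 9k$.
\end{proof}

\section{Events}

Let $\mathcal F_i$ be the $\sigma$-algebra generated by $\xi_1,\dots,\xi_i$, so that $p_i$ and $R_i$ are $\mathcal F_{i-1}$-measurable. We need just two events:
\begin{align*}
\mathcal G&:=\{\text{the final state $(H_m,w_m)$ is good}\},\\
\mathcal T&:=\{e_{H,x}(A,B)=(1\pm\delta)\rho n^2\text{ for all disjoint $n$-sets $A,B$ and all }x\notin A\cup B\}.
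\end{align*}
As $H$ is $\km$-free, Theorem~\ref{main} is a consequence of the next lemma. Its two parts are proved in Sections~\ref{secG} and~\ref{secT}.

\begin{lemma}\label{mainlemma}
$\PP(\neg\mathcal G)\le N^{-\omega(1)}$ and $\PP(\neg\mathcal T\cap\mathcal G)\le N^{-\omega(1)}$.
\end{lemma}

\section{Concentration bound}

We use the following simple form of Freedman's inequality~\cite{Fre}, and include the usual proof.

\begin{lemma}\label{freedman}
Let $a_i\in[0,1]$ be $\mathcal F_{i-1}$-measurable for each $i$, and let $0<t\le 2v$. Then
\[
\PP\left(\Big|\sum_i a_i(\xi_i-p_i)\Big|\ge t\ \text{ and }\ \sum_i a_i^2p_i\le v\right)\le 2\exp\left(-\frac{t^2}{4v}\right).
\]
\end{lemma}

\begin{proof}
For $|s|\le1$ we have $\exp(s)\le1+s+s^2$, and so $\EE(\exp(s\xi_i)\mid\mathcal F_{i-1})\le\exp(sp_i+s^2p_i)$. Take $s=\theta a_i$ with $\theta=\pm t/(2v)$. By successive conditioning,
\[
\exp\Big(\theta\sum_i a_i(\xi_i-p_i)-\theta^2\sum_i a_i^2p_i\Big)
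\]
has expectation at most $1$. On the event in question it is at least $\exp(t^2/(4v))$ for one of the two signs. Markov's inequality finishes the proof.
\end{proof}

\section{Bound on $\neg\mathcal G$}\label{secG}

To treat edges and weights together, define
\[
y_i(e):=w_i(e)+\one_{e\in H_i}.
\]
The joint moments of these variables are not much larger than those of independent variables of mean $2\rho$. The reason is that, by Lemma~\ref{estimates}(c), very few steps reweight two given triples at once.

\begin{lemma}\label{moment}
Every set $S$ of $2k$ triples satisfies $\EE\prod_{e\in S}y_m(e)\le 2(2\rho)^{2k}$.
\end{lemma}

\begin{proof}
Let $r_i:=|S\cap R_i|$ and
\[
X_i:=\prod_{f_j\in S,\ j\le i}y_i(f_j)\prod_{f_j\in S,\ j>i}2w_i(f_j).
\]
Then $X_0=(2\rho)^{2k}$, and $X_m$ is the product in the statement. We claim that
\begin{equation}\label{onestep}
\EE(X_i\mid\mathcal F_{i-1})\le\exp\left(2\eta\binom{r_i}2\right)X_{i-1}.
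\end{equation}
At an idle step $X_i\le X_{i-1}$. At an active step, the factors of the $r_i$ triples in $S\cap R_i$ are multiplied by $(1-\xi_i)/(1-p_i)$. If $f_i\in S$, then its factor changes from $2p_i$ to $p_i+\xi_i$, which has conditional mean $2p_i$. No other factor changes. This proves (\ref{onestep}) when $r_i=0$. When $r_i\ge1$, we have $X_i=0$ if $\xi_i=1$, and $X_i\le(1-p_i)^{-r_i}X_{i-1}$ if $\xi_i=0$. Therefore
\[
\EE(X_i\mid\mathcal F_{i-1})\le(1-p_i)^{1-r_i}X_{i-1}\le\exp(2\eta(r_i-1))X_{i-1},
\]
and (\ref{onestep}) follows from $r_i-1\le\binom{r_i}2$.

Thus $X_i\exp\big(-2\eta\sum_{j\le i}\binom{r_j}2\big)$ is a supermartingale. By Lemma~\ref{estimates}(c), we always have $\sum_j\binom{r_j}2\le\binom{2k}2\cdot9k\le18k^3$. Hence $\EE X_m\le\exp(36\eta k^3)X_0\le2X_0$.
\end{proof}

Set $\lambda:=5N\rho^2\le(\log N)/60$. Given distinct pairs $P,Q$, put
\[
b_z:=y_m(Pz)\,y_m(Qz)\quad\text{for }z\notin P\cup Q,\qquad Z_{P,Q}:=\sum b_{z_1}\cdots b_{z_k},
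\]
where the sum runs over all sequences of $k$ distinct vertices outside $P\cup Q$. Each term involves $2k$ distinct triples, so $\EE Z_{P,Q}\le2(4N\rho^2)^k$ by Lemma~\ref{moment}. By Markov's inequality, the probability that $Z_{P,Q}\ge\lambda^k$ for some $P,Q$ is at most $2N^4(4/5)^k=N^{-\omega(1)}$.

It remains to check that $\mathcal G$ holds whenever $Z_{P,Q}<\lambda^k$ for all distinct $P,Q$. In that case, for each $P,Q$,
\begin{equation}\label{trim}
\text{one can omit fewer than $k$ of the numbers $b_z$ so that the rest sum to less than $\lambda$.}
\end{equation}
Otherwise, summing over $z_k$, then over $z_{k-1}$, and so on, would give $Z_{P,Q}\ge\lambda^k$.

Every $z\in N_H(P)\cap N_H(Q)$ has $b_z\ge1$. By (\ref{trim}) there are at most $k+\lambda\le2k$ such vertices, which proves (G1).

For (G2), fix a triple $e$. By (\ref{conflict}), the triples that conflict with $e$ in $H$ have total weight at most
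\[
\sum_{\{P,Q\}}\ \sum_{z\notin e}\big(w_m(Pz)\one_{Qz\in H}+w_m(Qz)\one_{Pz\in H}\big),
\]
where $\{P,Q\}$ runs over the three choices of two pairs in $e$. Each summand is at most the corresponding $b_z$, and is at most $2\eta$ by Lemma~\ref{estimates}(a). By (\ref{trim}), the whole sum is at most
\[
3(\lambda+2\eta k)\le\frac{\log N}{20}+o(1)\le L.
\]
This proves the first part of Lemma~\ref{mainlemma}.

\section{Bound on $\neg\mathcal T$}\label{secT}

Fix disjoint $n$-sets $A,B$ and a vertex $x\notin A\cup B$. Let
\[
T:=\{xab: a\in A,\ b\in B\},\qquad U:=A\cup B\cup\{x\},\qquad\mu:=w_0(T)=\rho n^2.
\]
Since $\delta^2C\sqrt{\beta/3}>400/\sqrt3>216$, we have
\begin{equation}\label{mu}
\delta^2\mu\ge216\,n\log N.
\end{equation}
By (\ref{update}),
\[
w_i(T)-w_{i-1}(T)=-c_i(\xi_i-p_i),\qquad\text{where}\quad c_i:=\frac{w_{i-1}(T\cap R_i)}{1-p_i}.
\]
Call step $i$ \emph{large} if $|T\cap R_i|>6N^{1/3}$, and \emph{small} otherwise. Both $c_i$ and the type of step $i$ are $\mathcal F_{i-1}$-measurable. Define
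\[
M_1:=\sum_{i\text{ large}}c_i(\xi_i-p_i),\qquad M_2:=\sum_{i\text{ small}}c_i(\xi_i-p_i),\qquad M_3:=\sum_{i:\,f_i\in T}(\xi_i-p_i).
\]
On $\mathcal G$ every step is active, so (\ref{frozen}) gives
\begin{equation}\label{decomp}
\sum_{i:\,f_i\in T}p_i=w_m(T)=\mu-M_1-M_2\qquad\text{and}\qquad e_{H,x}(A,B)=\mu-M_1-M_2+M_3.
\end{equation}
We will bound each of $|M_1|,|M_2|,|M_3|$ by $\delta\mu/3$.

\subsection{Bound on $M_1$}\label{large}

This bound holds deterministically on $\mathcal G$, which we assume in this subsection. Call a pair $Q$ \emph{heavy} if $|N_H(Q)\cap U|\ge N^{1/3}$. For any distinct heavy pairs $Q_1,\dots,Q_h$, inclusion--exclusion and (G1) give
\[
hN^{1/3}\le\sum_{j=1}^h|N_H(Q_j)\cap U|\le|U|+kh^2.
\]
As $|U|=2n+1=N^{1/2+o(1)}$, this is impossible for $h=\lceil N^{1/5}\rceil$. So there are at most $N^{1/5}$ heavy pairs. Applying the same inequality to all of them yields
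\begin{equation}\label{heavy}
\sum_{Q\text{ heavy}}|N_H(Q)\cap U|\le|U|+kN^{2/5}\le3n.
\end{equation}

Suppose that step $i$ is large. By (\ref{conflict}), each triple of $T\cap R_i$ has the form $Pz$, where $P,Q$ are distinct pairs in $f_i$ and $z\in N_H(Q)$. One of the six choices of $(P,Q)$ accounts for more than $N^{1/3}$ of these triples. They all lie inside $U$, so $Q$ is heavy and $P\subset U$. The vertex of $f_i$ outside $Q$ belongs to $P$. Hence $f_i=Qu$ for a heavy pair $Q$ and a vertex $u\in U$, and if $\xi_i=1$ then $u\in N_H(Q)$. From (\ref{heavy}) and Lemma~\ref{estimates}(a) we obtain
\[
\sum_{i\text{ large}}\xi_i\le3n\qquad\text{and}\qquad\sum_{i\text{ large}}p_i\le\eta N^{1/5}|U|\le3n.
\]
Also $0\le c_i\le2L$, by (G2) for the triple $f_i$ in the state $(H_{i-1},w_{i-1})$. Thus $M_1$ is a difference of two numbers in $[0,6Ln]$, and (\ref{mu}) gives
\begin{equation}\label{M1}
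|M_1|\le6Ln=\frac{n\log N}3\le\frac{\delta\mu}3.
\end{equation}

\subsection{Bounds on $M_2$ and $M_3$}

By Lemma~\ref{estimates}(a), we have $c_i\le2\eta|T\cap R_i|$. In particular, $c_i\le12\eta N^{1/3}\le1$ at every small step. By Lemma~\ref{estimates}(b),
\[
\sum_ic_ip_i\le2\eta\sum_{e\in T}\ \sum_{i:\,e\in R_i}p_i\le2\eta Ln^2.
\]
Consequently, in every run,
\[
\sum_{i\text{ small}}c_i^2p_i\le24\eta^2N^{1/3}Ln^2=24LN^{-11/21}n^2\le\mu.
\]

We now apply Lemma~\ref{freedman} twice with $t=\delta\mu/3$ and $v=2\mu$. By (\ref{mu}), the resulting bound is $2\exp(-\delta^2\mu/72)\le2N^{-3n}$. Taking first $a_i=c_i\one_{i\text{ small}}$ and then $a_i=\one_{f_i\in T}$, we get
\[
\PP\Big(|M_2|\ge\frac{\delta\mu}3\Big)\le2N^{-3n}\qquad\text{and}\qquad
\PP\Big(|M_3|\ge\frac{\delta\mu}3\ \text{ and }\sum_{i:\,f_i\in T}p_i\le2\mu\Big)\le2N^{-3n}.
\]
Suppose that $\mathcal G$ holds and neither of these two events occurs. Then $|M_2|<\delta\mu/3$, so (\ref{M1}) and the first identity in (\ref{decomp}) give $\sum_{i:\,f_i\in T}p_i\le2\mu$. Hence $|M_3|<\delta\mu/3$ as well, and the second identity in (\ref{decomp}) gives $e_{H,x}(A,B)=(1\pm\delta)\mu$.

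There are at most $N^{2n+1}$ choices of $(x,A,B)$, so
\[
\PP(\neg\mathcal T\cap\mathcal G)\le N^{2n+1}\cdot4N^{-3n}=N^{-\omega(1)}.
\]
This completes the proof of Lemma~\ref{mainlemma}, and with it the proof of Theorem~\ref{main}.\qed

\end{document}
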